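\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{booktabs,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Zh}{\widehat{\Z}^{\times}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rank}

\title[Hodge classes on Fermat varieties of arbitrary degree]{Hodge classes on Fermat varieties of fixed dimension and arbitrary degree}
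\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all Hodge classes on the Fermat fourfold $X^4_m$ for every odd $m$. A Hodge character without a vanishing pair belongs to one of two one-parameter families or to one of fourteen Galois orbits of level at most $105$. The proof uses no computer. It gives a closed formula for the rank of the Hodge lattice, and it gives the integral Hodge conjecture for $X^4_m$ after inverting $m$.

We also treat every dimension $n$ and all degrees. The Hodge characters of dimension $n$ fill out finitely many torsion cosets. The gap classes that occur in dimension $n$ involve only primes $p\le6(n+2)$, and this bound has the correct order of magnitude. This proves the conjecture of Miranda, Movasati, Rufino and Villaflor that the lengths of the exceptional tuples tend to infinity. Combined with the rational Hodge conjecture for CM abelian varieties, it shows that the integral Hodge conjecture for $X^n_m$ can fail only at primes dividing $m$ and at finitely many primes depending on $n$ alone.
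\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $X^n_m\subset\PP^{n+1}$ be the complex Fermat variety $x_0^m+\dots+x_{n+1}^m=0$, with $n$ even. The group $G=\mu_m^{n+2}/\mu_m$ splits its primitive cohomology into lines $V(a)$. They are indexed by the tuples $a=(a_0,\dots,a_{n+1})$ of nonzero elements of $\frac1m\Z/\Z$ with sum zero. The primitive Hodge classes span the sum of those $V(a)$ for which
\[
\{ta_0\}+\dots+\{ta_{n+1}\}=\tfrac n2+1\qquad\text{for all $t$ prime to $m$}
\]
\cite{Shioda79}. Such tuples are called \emph{Hodge characters}.

For surfaces, Aoki \cite{Aoki83} classified the Hodge characters of all degrees, following Meyer--Neutsch \cite{MN} and Shioda \cite{Shioda82}. For fourfolds, Jumagulov \cite{J} enumerated them by computer for odd $m\le199$ and deduced the Hodge conjecture in that range. The rational Hodge conjecture for all Fermat varieties has since become a consequence of OpenAI's theorem on CM abelian varieties \cite{OAI,Milne}. That theorem leaves open which Hodge classes exist and which denominators are needed to represent them. We study both questions uniformly in the degree. The closest earlier results are these.
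\begin{center}\small
\begin{tabular}{l>{\raggedright\arraybackslash}p{8.6cm}}
\toprule
source & result\\
\midrule
Aoki \cite{Aoki83} & all Hodge characters for $n=2$\\
Jumagulov \cite{J} & census and rational conjecture for $n=4$, odd $m\le199$\\
Favero--Kelly \cite{FK} & cycles on $X^4_{33}$ from a cubic fourfold\\
Miranda et al.\ \cite{MMRV} & rational conjecture for $m<65$, $m\ne44,51,52$, using Kang's paper on fourfolds \cite{Kang}; conjecture on lengths\\
OpenAI \cite{OAI} & rational conjecture for all $n$ and $m$\\
Aljovin et al.\ \cite{AMV} & integral conjecture for $X^4_4$ and $X^4_5$\\
\bottomrule
\end{tabular}
\end{center}

For an odd prime $p$, Aoki's standard character is
$\sigma_p(x)=\bigl(x,x+\tfrac1p,\dots,x+\tfrac{p-1}p,-px\bigr)$. We also put
\[
\tau(x)=\bigl(x,\ x+\tfrac13,\ x-\tfrac13,\ 3x+\tfrac13,\ 3x-\tfrac13,\ -9x\bigr).
\]
We say that the Hodge conjecture holds \emph{over $\Z[1/N]$} if every Hodge class with coefficients in $\Z[1/N]$ is a $\Z[1/N]$-linear combination of cycle classes.

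\begin{theorem}[main theorem]\label{thm:main}
Let $m\ge3$ be odd.
\begin{enumerate}
\item[(i)] Up to the order of the entries, the Hodge characters of $X^4_m$ are the following sextuples with entries in $\frac1m\Z/\Z$:
a vanishing pair $(x,-x)$ followed by a Hodge quadruple; $\tau(x)$ with $9x\ne0$; $\sigma_5(x)$ with $5x\ne0$; and the Galois conjugates of the fourteen sextuples $(k_0,\dots,k_5)/N$ in the table below.
\item[(ii)] The Hodge conjecture holds for $X^4_m$ over $\Z[1/m]$.
\end{enumerate}
\end{theorem}
\begin{center}\small
\begin{tabular}{rlr@{\qquad}rlr}
\toprule
$N$ & $(k_0,\dots,k_5)$ & orbit size & $N$ & $(k_0,\dots,k_5)$ & orbit size\\
\midrule
21 & $(1,4,10,13,16,19)$ & 2 & 45 & $(3,13,18,28,30,43)$ & 8\\
21 & $(1,4,9,15,16,18)$ & 4 & 45 & $(3,10,18,25,39,40)$ & 8\\
33 & $(1,4,16,22,25,31)$ & 4 & 63 & $(1,12,22,43,54,57)$ & 12\\
39 & $(1,7,16,22,34,37)$ & 8 & 63 & $(3,4,25,46,54,57)$ & 12\\
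39 & $(1,14,16,22,29,35)$ & 4 & 63 & $(3,12,19,40,54,61)$ & 12\\
45 & $(1,19,20,28,30,37)$ & 6 & 105 & $(3,24,50,66,85,87)$ & 6\\
45 & $(1,16,18,30,31,39)$ & 8 & 105 & $(1,22,43,64,90,95)$ & 12\\
\bottomrule
\end{tabular}
\end{center}
Orbit sizes count multisets. The Hodge quadruples are listed in Proposition~\ref{prop:quad}. Write $\delta_d=1$ if $d\mid m$ and $\delta_d=0$ otherwise.

\begin{corollary}[rank formula]\label{cor:rank}
For odd $m$, the lattice of primitive Hodge classes of $X^4_m$ has rank
\begin{align*}
&15(m-1)^3-45(m-1)^2+40(m-1)+120(m-3)^2\delta_3+144(m-5)\delta_5-1440\,\delta_9\\
&\qquad+(2880m-16560)\,\delta_{15}+4320(m-4)\,\delta_{21}+720\,(4\delta_{33}+12\delta_{39}+30\delta_{45}+36\delta_{63}+18\delta_{105}).
\end{align*}
\end{corollary}

\medskip
\noindent\emph{Notation.} We regard entries as elements of $\Q/\Z$, on which $\Zh$ acts by Galois conjugation. The \emph{level} of a tuple is the least common multiple of the orders of its entries. Juxtaposition of tuples is written $a*b$. Put $\beta(x)=\{x\}-\frac12$ for $x\ne0$ in $\R/\Z$, and $\beta(0)=0$.

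Let $[x]$ be the odd function $\one_x-\one_{-x}$ on $\Q/\Z$, and let $\cE_m$ be the group generated by the $[x]$ with $mx=0$. A multiset $a$ defines $f_a=\sum[a_i]$. For $t\in\Zh$, let $\beta_t$ be the linear form with $\beta_t([x])=\beta(tx)$. An odd function $f$ is \emph{Hodge} if $\beta_t(f)=0$ for all $t$. We write $f\equiv f'$ if $f-f'$ is Hodge.

A multiset of nonzero entries is Hodge if $f_a$ is. Thus Hodge characters are the Hodge tuples with an even number of entries. At odd level this number is automatically even. A Hodge multiset with two entries is a vanishing pair, or \emph{pair} for short.

By the multiplication formula for $\beta$, the functions
\[
R_{p,x}=\sum_{j=0}^{p-1}\bigl[x+\tfrac jp\bigr]-[px]\qquad(p\text{ prime})
\]
are Hodge. Let $\cB_m\subset\cE_m$ be the group of Hodge functions. Let $\cS_m\subset\cB_m$ be generated by the $R_{p,x}$ with $p\mid m$ and $mx=0$. The quotient $\Gamma_m=\cB_m/\cS_m$ is the \emph{gap group}. Let $\cQ$ be the set of products of a positive even number of distinct elements of $\{4\}\cup\{\text{odd primes}\}$. There are $\xi_q\in\cB_q$, for $q\in\cQ$, such that those with $q\mid m$ form an $\F_2$-basis of $\Gamma_m$ (Appendix~\ref{app}).
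\medskip

The remaining theorems hold in every dimension and every degree. A \emph{torsion coset} is the translate of a closed connected subgroup of $(\R/\Z)^\ell$ by a torsion point.

\begin{theorem}[finitely many families]\label{thm:finite}
For each $\ell$, the tuples $a\in(\Q/\Z)^\ell$ with $f_a$ Hodge are exactly the torsion points of a finite union of torsion cosets. At a torsion point of one of these cosets, the coordinates that vary on the coset contribute an element of $\bigcup_m\cS_m$ to $f_a$.

Consequently, for each $n$, the rank of the Hodge lattice of $X^n_m$ is a finite sum $\sum c_{d,e}\,\delta_d\,m^e$ with integers $c_{d,e}$ independent of $m$.
\end{theorem}

\begin{theorem}[linear bound for gap primes]\label{thm:gap}
Let $a$ be a Hodge multiset with $\ell$ entries and any level $m$. If $\xi_q$ occurs in the expansion of $f_a$ in $\Gamma_m$, then every prime factor of $q$ is at most $6\ell$. Conversely, for every prime $p\ge5$, the class $\xi_{3p}$ is represented by a Hodge character with at most $p$ entries.
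\end{theorem}

Define the length of $\xi_q$ as the least number of entries of a tuple, of any level, that represents it modulo pairs and standard tuples. It is conjectured in \cite{MMRV} that this length tends to infinity with $q$. Theorem~\ref{thm:gap} proves this, since only finitely many $q\in\cQ$ have all their prime factors below a given bound.

\begin{theorem}[uniform denominators]\label{thm:denom}
Fix an even $n$.
\begin{enumerate}
\item[(i)] If $m$ is divisible by at most one element of $\{4\}\cup\{\text{odd primes }p\le6(n+2)\}$, then the Hodge conjecture holds for $X^n_m$ over $\Z[1/m]$.
\item[(ii)] There is an integer $N_n\ge1$ such that the Hodge conjecture holds for $X^n_m$ over $\Z[1/(N_nm)]$ for every $m$.
\end{enumerate}
\end{theorem}

Only Theorem~\ref{thm:denom}(ii) uses \cite{OAI}. Nothing depends on the census of \cite{J} or on \cite{Kang}.

\section{Fibres and degenerate functions}\label{sec:fibres}

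Let $G_N\subset\Q/\Z$ be the set of elements of order $N$. For a prime $p\mid N$, a \emph{$p$-fibre} is a nonempty intersection of $G_N$ with a coset of $\frac1p\Z/\Z$. It has $p-1$ points if $p\,\|\,N$, and $p$ points if $p^2\mid N$. A function on $G_N$ is \emph{degenerate} if it is a linear combination of indicator functions of fibres. We allow values in any $\Q$-vector space.

The next criterion is classical; see \cite{KR,Aoki83}.

\begin{lemma}[character criterion]\label{lem:char}
An odd function $f$ of finite support is Hodge if and only if, for every odd primitive Dirichlet character $\chi$, of conductor $c$,
\begin{equation}\label{eq:char}
\sum_{N:\ c\mid N}\frac{\prod_{p\mid N}(1-\chi(p))}{\varphi(N)}\sum_{k\in(\Z/N)^\times}f(k/N)\,\overline\chi(k)=0.
\end{equation}
If $f$ is Hodge and no point of its support has order a proper multiple of $N$, then $f|_{G_N}$ is degenerate. For $m\ge3$, the $\beta_t$ span a space of dimension $\varphi(m)/2$ of linear forms on $\cE_m$.
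\end{lemma}

\begin{proof}
Let $x=k/N$ be in lowest terms. The mean of $\chi(t)\beta(tx)$ over $\Zh$ vanishes unless $c\mid N$. If $c\mid N$, inclusion--exclusion and the multiplication formula show that it equals
\[
\overline\chi(k)\,B_{1,\chi}\,\varphi(N)^{-1}\prod_{p\mid N}(1-\chi(p)).
\]
The Bernoulli number $B_{1,\chi}$ is nonzero, and $t\mapsto\beta_t(f)$ is odd. This gives \eqref{eq:char}. Taking $x=1/c$ gives the last assertion.

In the second assertion, \eqref{eq:char} with $c=N$ shows that $f|_{G_N}$ is orthogonal to the odd primitive characters. It is orthogonal to the even characters by parity. Every remaining character is constant on the $p$-fibres for some $p$.
\end{proof}

A \emph{block} is a nonempty intersection of $G_N$ with a coset of $\frac1{\rad N}\Z/\Z$. It is a product $K_1\times\dots\times K_r$, with one factor for each prime dividing $N$, and its fibres are the lines parallel to the factors. A function is degenerate if and only if it is so on every block.

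Fixing the coordinate in one factor defines the \emph{slices} of a function. A function on a product is degenerate if and only if the difference of any two such slices is degenerate on the product of the other factors. On the empty product only zero is degenerate. To see this, note that degeneracy means being killed by the tensor product of the projections onto functions of mean zero.

For the rest of this section $N$ is odd. The sizes $k_1<\dots<k_r$ of the factors are then distinct, and $4$ and $5$ do not both occur.

\begin{lemma}[small support]\label{lem:support}
A nonzero degenerate function on a block has at least $k_1$ points in its support. If it has exactly $k_1$, it is a constant multiple of the indicator function of a fibre.
\end{lemma}

\begin{proof}
For $r=1$ the function is constant. For $r>1$, slice over $K_r$. If no slice vanishes, the support has at least $k_r>k_1$ points. Otherwise all slices are degenerate, and induction applies.
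\end{proof}

In particular $[x]$ is never degenerate for $x\neq0$ of odd order. For an integer-valued function $h$, put $\|h\|=\sum|h(x)|$. Call a fibre \emph{monochrome} if $h$ is positive at all its points or negative at all its points.

\begin{lemma}[crosses]\label{lem:cross}
Suppose $k_1\ge3$. Let $h\ne0$ be an integer-valued degenerate function on a block, with $\|h\|\le6$ and no monochrome fibre. Then $45\mid N$ and
\[
h=\pm\bigl(\one_\Phi-\one_{\Psi_1}-\dots-\one_{\Psi_j}\bigr),\qquad 1\le j\le6-|\Phi|,
\]
where $\Phi$ is a $5$-fibre and the $\Psi_i$ are distinct $3$-fibres meeting $\Phi$. In particular $\|h\|=|\Phi|+j\ge5$.
\end{lemma}

\begin{proof}
We have $r>1$, since a nonzero constant function has a monochrome fibre. Slice over $K_r$. If some slice vanishes, all are degenerate. By induction the nonzero ones have norm at least $5$, so there is only one, and we are done.

Otherwise $4\le k_r\le6$, so some slice has norm $1$. After changing the sign of $h$, it is $\one_y$. Not all slices equal $\one_y$. Any other slice has at least $k_1-1$ points of support, by Lemma~\ref{lem:support}. Hence $(k_r-1)+(k_1-1)\le6$, which forces $r=2$, $k_1=3$ and $k_2\in\{4,5\}$. Every slice is then $\one_y+c$ for an integer $c$. The case $c>0$ gives a monochrome fibre, and $c\le-2$ gives $\|h\|\ge8$. So $c\in\{0,-1\}$.
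\end{proof}

\section{Reduced Hodge characters}\label{sec:reduced}

In this section and the next, all orders are odd. A multiset is \emph{reduced} if it contains no pair and no fibre.

Let $p\ge5$ be prime, let $\omega=\pm\frac13$, and let $A\subset G_p$ be a half-system, so that $G_p=A\sqcup-A$. Let $\kappa(\omega,A)$ consist of
\[
\omega+x\quad(x\in A),\qquad\text{the points of }A\smallsetminus3A,\qquad\text{and }\omega\text{ if }p\equiv2\bmod3.
\]
This multiset is Hodge, because
\begin{equation}\label{eq:kappa}
2f_{\kappa(\omega,A)}=R_{p,\omega}+\sum_{x\in A}R_{3,x}.
\end{equation}

\begin{proposition}\label{prop:reduced}
Every nonempty reduced Hodge multiset with at most six entries is some $\kappa(\omega,A)$. It is Galois conjugate to one of the quadruples
\[
(1,6,10,13)/15,\qquad(1,4,18,19)/21,
\]
or to one of the sextuples
\[
(1,4,9,15,16,18)/21,\qquad(1,4,16,22,25,31)/33,\qquad(1,7,16,22,34,37)/39.
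\]
\end{proposition}

We first describe the entries of a maximal order, where maximal refers to divisibility. Let $a$ be a reduced multiset of $s$ entries, all of order $M$, with $1\le s\le6$ and $f=f_a$ degenerate. If $3\,\|\,M$, put $N=M/3$ and
\[
h(x)=f\bigl(x+\tfrac13\bigr)-f\bigl(x-\tfrac13\bigr)=f\bigl(\tfrac13+x\bigr)+f\bigl(\tfrac13-x\bigr)\qquad(x\in G_N).
\]
Otherwise put $N=M$ and $h=f$. The function $h$ is degenerate. It is even in the first case and odd in the second. Since $a$ is reduced, no cancellation occurs and $\|h\|=2s$. In particular $N>1$. All fibres of $G_N$ have at least three points. In the second case $h$ has no monochrome fibre.

\begin{lemma}[four shapes]\label{lem:shapes}
One of the following holds.
\begin{enumerate}
\item[(a)] $M=3p$ with $p\in\{5,7,11,13\}$, and $h$ is constant.
\item[(b)] $M\in\{35,105\}$, $s=6$, and each slice of $h$ over $G_7$ has norm $2$.
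\item[(c)] $45\mid M$, and on some block $f$ has the form in Lemma~\ref{lem:cross}, with the plus sign.
\item[(d)] $M=3N$ with $3\nmid N$ and $N$ not prime. There are $\omega=\pm\frac13$ and a $p$-fibre $\Phi\subset G_N$ of size $4$, $5$ or $6$, disjoint from $-\Phi$, such that $a$ contains $\omega+x$ or $\omega-x$ for each $x\in\Phi$.
\end{enumerate}
In particular $s\ge3$ unless $M=15$.
\end{lemma}

\begin{proof}
If $N$ is not prime, every fibre is disjoint from its negative. A monochrome fibre of $h$ then has at most six points and gives (d).

If $N$ is not squarefree, every block is disjoint from its negative. So $h$ has norm at most $6$ on each block, and Lemma~\ref{lem:cross} gives (c) or (d). If $N$ is prime, then $h$ is constant, hence even, and we get (a).

Let $N$ be squarefree and composite. It is prime to $3$. Let $p$ be its largest prime factor, and let $h_c$, for $c\in G_p$, be the slices. They satisfy $h_{-c}(x)=\pm h_c(-x)$, so each has norm at most $6$. If one vanishes, all are degenerate. Lemma~\ref{lem:cross} then gives a monochrome fibre, and (d) holds.

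Suppose no slice vanishes. No slice has norm $1$, since otherwise $h_c-h_{-c}$ would be degenerate with two points of support. Hence $2(p-1)\le12$. This forces $N=35$ and (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduced}]
Let $a$ be the multiset. By Lemma~\ref{lem:char}, Lemma~\ref{lem:shapes} applies to its entries of any maximal order $M$. We exclude (b), (c) and (d) in turn.

\smallskip\noindent\emph{Shape \textup{(b)}.} All entries have order $M$. Apply \eqref{eq:char} with conductor $5$ if $M=35$, and with conductor $15$ if $M=105$. Every character that occurs has $\chi(7)\ne1$. Together with the parity of $h$, this shows that the sum of the six slices is constant on $G_5$. The slices differ from one another by constants, so each is constant. This is incompatible with norm $2$.

\smallskip\noindent\emph{Shape \textup{(c)}.} The cross accounts for $|\Phi|+j$ entries. At most one entry $b$ remains, and then $j=1$. Choose $y_i\in\Psi_i$. The relations $R_5$ and $R_3$ give
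\[
f_a\equiv r-\sum_{i=1}^j[3y_i]+[b],
\]
where $[b]$ is omitted if there is no such entry. Here $r$ has the form $[5y]$ or $[5x]-[x]$, and is nonzero and supported in $G_{M/5}$. The $3y_i$ have order $M/3$.

Since $[b]$ is not degenerate, $\ord b$ is not a proper multiple of $M/5$ or $M/3$. So the right side is degenerate on both $G_{M/5}$ and $G_{M/3}$. As $9\mid M/5$, the function $r$ has at most two points of support on each block, while each fibre has at least three. Hence $b$ exists and has order $M/5$. Then $j=1$, and the restriction to $G_{M/3}$ is $-[3y_1]$, which is not degenerate.

\smallskip\noindent\emph{Shape \textup{(d)}.} Choose one entry $\omega\pm x$ for each $x\in\Phi$, and let $J\subset\Phi$ be the set where the sign is minus. Since $a$ contains no fibre, $\emptyset\ne J\ne\Phi$. The relation $R_{3,x}$ gives $[\omega-x]\equiv[\omega+x]+[x]-[3x]$. Contracting the fibre $\omega+\Phi$, we obtain
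\[
f_a\equiv f':=r+\sum_{x\in J}\bigl([x]-[3x]\bigr)+\sum_b[b].
\]
Here $r$ is supported in $G_{M/p}$, and $b$ runs over at most $6-|\Phi|\le2$ remaining entries.

No $b$ has order a proper multiple of $N$ or of $M/p$. Indeed, a maximal such order would exceed $15$ and carry at most two entries, contrary to Lemma~\ref{lem:shapes}. So $f'$ is degenerate on $G_N$ and on $G_{M/p}$.

Suppose $|\Phi|=5$, so that $25\mid N$. The four sets $\pm\Phi,\pm3\Phi$ lie in distinct blocks, because $3\not\equiv\pm1\bmod5$. There is at most one $b$, and $[b]$ vanishes on the block of $\Phi$ or on that of $3\Phi$. On that block $f'$ has between one and four points of support. This contradicts Lemma~\ref{lem:support}.

Now let $|\Phi|=p-1$ with $p\in\{5,7\}$. Write $N=pN_0$, and let $z\in G_{N_0}$ be the common prime-to-$p$ component of the points of $\Phi$. Then $r=[p(\omega+z)]-[\omega+z]$. The difference of the two slices of $r$ over $G_3$ is, up to sign,
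\[
\one_{7z}+\one_{-7z}-\one_z-\one_{-z}\quad(p=7),\qquad\qquad\one_{5z}+\one_{-5z}+\one_z+\one_{-z}\quad(p=5).
\]
For $p=7$ there is no $b$. The displayed function has four points of support and takes both signs, so it is not degenerate by Lemma~\ref{lem:support}. This is a contradiction.

For $p=5$ the fibres of $G_{N_0}$ have at least six points, so the displayed function is again not degenerate. Hence some $b$ has order $M/5$, and at most one $b$ has order $N$. Regard $f'|_{G_N}$ as a degenerate function on $G_{N_0}$ with values in $\Q^{G_5}/\text{constants}$. The sum over $J$ has nonzero values exactly at the four distinct points $\pm z,\pm3z$. A term $[b]$ changes the values at two opposite points. So the support has between two and six points. By Lemma~\ref{lem:support} it has six, and the function is constant on it. But the two values contributed by $[b]$ have the form $\one_y$ and $-\one_{-y}$, and these differ modulo constants.

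\smallskip\noindent\emph{Conclusion.} Every maximal order has shape (a). If $h=c$ on $G_p$, the entries of order $3p$ form $|c|$ sets $\omega+A_i$, with the same $\omega$ and with half-systems $A_i$. Subtract the corresponding functions $f_{\kappa(\omega,A_i)}$ from $f_a$, for all maximal orders. What remains is Hodge and is supported on elements of prime order. On each such order it is constant and odd, hence zero. So $f_a$ is the sum of these functions.

For $p=5,7$ the element $-1$ is a power of $3$ modulo $p$, so $A\ne3A$ and $\kappa(\omega,A)$ has at least four entries. Two different maximal orders could only be $15$ and $21$, and they would give at least eight entries. So there is a single prime $p$.

Suppose $|c|\ge2$. Counting the entries of orders $3p$ and $3$ shows that $p\in\{5,7\}$, that $|c|=2$, and that $a$ has no entry of order $p$. Then the odd function $\sum_{x\in A_1}[x]+\sum_{x\in A_2}[x]$ is invariant under multiplication by $3$, so it vanishes. Thus $A_2=-A_1$ and $a$ contains a fibre, a contradiction.

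Therefore $a=\kappa(\omega,A)$. For $p=5$, the four half-systems are conjugate and give the quadruple of level $15$. For $p=7$, six conjugate half-systems have $|A\smallsetminus3A|=1$, and the other two have $|A\smallsetminus3A|=3$. They give the quadruple and the sextuple of level $21$. For $p=11,13$, the bound on the number of entries forces $A=3A$. There are two, respectively four, such half-systems, and they are conjugate.
\end{proof}

\section{The classification (Theorem~\ref{thm:main}(i) and Corollary~\ref{cor:rank})}\label{sec:class}

A fibre in a Hodge multiset can be \emph{contracted}, using $R_{p,x}$, to give another Hodge multiset. The possibilities with at most six points are as follows.
\begin{center}\small
\begin{tabular}{clll}
\toprule
size & fibre & condition & replaced by\\
\midrule
2 & $x\pm\frac13$ & $3\nmid\ord x$ & $3x,\,-x$\\
3 & $x+\frac j3$ & $9\mid\ord x$ & $3x$\\
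4 & $x+\frac j5$, $j\ne0$ & $5\nmid\ord x$ & $5x,\,-x$\\
5 & $x+\frac j5$ & $25\mid\ord x$ & $5x$\\
6 & $x+\frac j7$, $j\ne0$ & $7\nmid\ord x$ & $7x,\,-x$\\
\bottomrule
\end{tabular}
\end{center}
If the multiset contains no pair, then $x\ne0$. Contraction of size $2$ lowers the number of entries of order divisible by $3$. We use induction on this number in both proofs below.

The next statement is the odd case of Aoki's theorem on surfaces \cite{Aoki83}. Call the conjugates of the two quadruples in Proposition~\ref{prop:reduced} \emph{exceptional}. There are $8$ of level $15$ and $12$ of level $21$. Each has exactly one entry of order prime to $3$.

\begin{proposition}\label{prop:quad}
A Hodge quadruple of odd level consists of two pairs, or is $\sigma_3(x)$ with $3x\ne0$, or is exceptional.
\end{proposition}

\begin{proof}
We may assume that it contains no pair and, by Proposition~\ref{prop:reduced}, that it contains a fibre. Size $4$ would give $5x=x$, which is impossible. Size $3$ gives $\sigma_3(x)$.

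For size $2$, the contraction $(3x,-x,b,c)$ has two entries of order prime to $3$, so it is not exceptional. If it consists of pairs, the original quadruple is $\sigma_3(x)$. Otherwise, by induction, it is $\sigma_3(z)$ with $\{3x,-x\}=\{z,-3z\}$. The choice $z=3x$ gives $8x=0$. The choice $z=-x$ gives a pair in the original quadruple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $a$ be a Hodge sextuple without a pair. If $a$ is reduced, Proposition~\ref{prop:reduced} gives three rows of the table. Otherwise contract a fibre of the largest size that occurs in $a$.

\smallskip\noindent\emph{Size $6$.} The contraction is a pair, so $x=\pm\frac13$. This gives $(1,4,10,13,16,19)/21$.

\smallskip\noindent\emph{Size $5$.} The contraction is a pair, so $a=\sigma_5(x)$.

\smallskip\noindent\emph{Size $4$.} The contraction is a Hodge quadruple $Q=(5x,-x,b,c)$. If $Q$ consists of pairs, then $a=\sigma_5(x)$.

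Suppose $Q=\sigma_3(z)$. If both $5x$ and $-x$ lie in $z+\frac13\Z$, then $6x=\pm\frac13$. So $x$ has order $9$ and $\{b,c\}=\{2x,3x\}$, which gives $(1,19,20,28,30,37)/45$. If only $5x$ lies in that coset, then $-x=-15x$. So $x$ has order $7$ and $\{b,c\}=\{5x\pm\frac13\}$, which gives $(3,24,50,66,85,87)/105$. If only $-x$ lies in it, then $5x=3x$, which is impossible.

An exceptional $Q$ of level $15$ has only one entry of order prime to $5$, so it cannot occur. In $(1,4,18,19)/21$, the only entry $u$ for which $-5u$ is also an entry is $4/21$. This gives $(1,22,43,64,90,95)/105$.

\smallskip\noindent\emph{Size $3$.} The contraction is $Q=(3x,b,c,d)$, and $3\mid\ord(3x)$. It does not consist of pairs, since $a$ has none. If $Q=\sigma_3(z)$, then either $3x=-3z$ and $a$ has a pair, or $3x\in z+\frac13\Z$ and $a=\tau(x)$. If $Q$ is exceptional, then $3x$ is one of its three entries of order divisible by $3$. This gives the three remaining rows of level $45$ and the three rows of level $63$.

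\smallskip\noindent\emph{Size $2$.} The contraction is a sextuple $a'=(3x,-x,b_1,\dots,b_4)$.

Suppose first that $a'$ contains a pair. We may assume $b_1\in\{x,-3x\}$. Removing the pair leaves a Hodge quadruple $Q=(v,b_2,b_3,b_4)$, with $v=3x$ or $v=-x$ respectively. It does not consist of pairs.

If $Q=\sigma_3(z)$, we may take $z$ of order prime to $3$, and then $v\in\{z,-3z\}$. Thus $z=3x$, $x=3z$ or $z=-x$. The first two cases give $\tau(x)$ and $\tau(z)$, and the third gives a pair in $a$. If $Q=\kappa(\omega,A)$, then $v\in A\smallsetminus3A$. For either value of $v$ this implies $-x\in A$. So $a$ contains the pair $\omega-x,\ x-\omega$, a contradiction.

Suppose next that $a'$ contains no pair. By induction it is on our list. It has two entries $u=-x$ and $-3u$ of order prime to $3$. We go through the possibilities.

Only two rows of the table have more than one entry of order prime to $3$. One is $(1,4,9,15,16,18)/21=\kappa(\omega,A)$. There $u\in A$, and $a$ contains a pair as before. The other is $(3,24,50,66,85,87)/105$. There the entries in question have order $35$ and lie in one coset of $\frac15\Z/\Z$. This would force $20u=0$, which is impossible.

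Let $a'=\sigma_5(y)$. If $u\in y+\frac15\Z$, then either $20u=0$ or $-3u=-5u$, and both are impossible. So $u=-5y$ and $15y\in y+\frac15\Z$. Then $-3u$ has order $7$, and $a$ retains the other four points of this coset. They form a fibre of size $4$, contrary to our choice.

Finally let $a'=\tau(y)$. If $9\mid\ord y$, then $a$ contains a fibre of size $3$, again contrary to our choice. So we may take $y$ of order prime to $3$, and then $\{u,-3u\}=\{y,-9y\}$. The case $u=y$ is impossible. The case $u=-9y$ gives $\ord y=13$ and
\[
a=\bigl(y\pm\tfrac13,\ 3y\pm\tfrac13,\ 9y\pm\tfrac13\bigr),
\]
which is conjugate to $(1,14,16,22,29,35)/39$.

Conversely, $f_{\tau(x)}=R_{3,x}+R_{3,3x}$, and every row of the table was obtained from a Hodge multiset by reversing contractions. So all the listed sextuples are Hodge. The orbit sizes are the numbers of choices of $(\omega,A)$, $x$, $Q$ or $y$ above, with $y$ taken modulo multiplication by $3$.
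\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
We count ordered Hodge sextuples. Those made of three pairs are counted by the constant term of $\bigl(\sum_{i=1}^{(m-1)/2}(z_i+z_i^{-1})\bigr)^6$. This gives the first three terms of the formula.

There are $(\frac m3-1)\delta_3+8\delta_{15}+12\delta_{21}$ Hodge quadruples without a pair, counted as multisets. Each has four distinct entries. Adjoining a pair creates a repeated entry for four of the $\frac{m-1}2$ choices. So each such quadruple contributes $720\cdot\frac{m-1}2-4\cdot360=360(m-5)$.

The multiset $\tau(x)$ determines $x$ modulo $\frac13$, and $\sigma_5(x)$ determines $x$ modulo $\frac15$. So these families contain $(\frac m3-1)\delta_3-2\delta_9$ and $(\frac m5-1)\delta_5$ multisets. Comparing entries shows that they contain no pair, and that they are disjoint from each other and from the table. Their entries are distinct except at level $15$, where four multisets $\tau(x)$ and two multisets $\sigma_5(x)$ have one repeated entry. These six contribute $360$ each. All the others, and all the multisets of the table, contribute $720$ each. Adding gives the formula.
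\end{proof}

\section{Finitely many families in each dimension (Theorem~\ref{thm:finite})}\label{sec:finite}

\begin{proof}
Let $\mathcal H\subset(\Q/\Z)^\ell$ be the set in question, and put $F(\theta)=\sum\beta(\theta_i)$ on $(\R/\Z)^\ell$. Call a torsion coset $C=\gamma+T$ \emph{good} if $F$ vanishes identically on $tC=t\gamma+T$ for every $t\in\Zh$. The torsion points of a good coset lie in $\mathcal H$.

Suppose that finitely many good cosets do not cover $\mathcal H$. There are only countably many torsion cosets. So there is a sequence $a^{(\nu)}\in\mathcal H$ with only finitely many terms in each good coset. After passing to a subsequence, for each $k\in\Z^\ell$ the element $k\cdot a^{(\nu)}$ is either eventually constant or has order tending to infinity.

The $k$ of the first kind form a saturated subgroup $L\subset\Z^\ell$. Let $c(k)$ be the eventual value. The equations $k\cdot\theta=c(k)$, for $k\in L$, define a torsion coset $C=\gamma+T$. It contains $a^{(\nu)}$ for all large $\nu$. We reach a contradiction by showing that $C$ is good.

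Choose $N$ with $N\gamma=0$, and fix $t_0\in\Zh$. Let $\mu_\nu$ be the distribution of $ta^{(\nu)}$ when $t$ is uniformly distributed subject to $t\equiv t_0\bmod N$. For large $\nu$ it is supported on $t_0C$. Its Fourier coefficient at $k\in L$ is $e^{2\pi it_0c(k)}$.

For $k\notin L$, expand the congruence condition in characters modulo $N$. The usual evaluation of Gauss sums bounds the Fourier coefficient by
\[
\frac{\varphi(N)\sqrt N}{\varphi\bigl(\ord(k\cdot a^{(\nu)})\bigr)},
\]
which tends to zero. So $\mu_\nu$ converges weakly to the Haar measure of $t_0C$.

On $t_0C$ the bounded function $F$ is continuous on the open set $\Omega$ where no nonconstant coordinate vanishes. This set has full measure, and $F=0$ on the support of each $\mu_\nu$. Hence $F=0$ on $\Omega$. For any $\theta\in t_0C$ and a generic tangent vector $v$ to $T$, the points $\theta\pm\varepsilon v$ lie in $\Omega$ for small $\varepsilon>0$. Since $\beta$ is everywhere the mean of its one-sided limits, $F(\theta)=0$. So $C$ is good.

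For the second assertion, parametrize a good coset by $\theta_i=\gamma_i+c_i\cdot x$, with $x\in(\R/\Z)^d$. Averaging $F$ shows that the constant coordinates contribute zero to it. By the multiplication formula, each nonconstant $\beta(\theta_i)$ is a signed sum of functions $\beta(c\cdot x+\gamma')$. Here $\gamma'$ is torsion, and $c$ is primitive and normalized up to sign. Distinct such functions jump along distinct hypersurfaces, so they must cancel formally. At a torsion point $x$, the same cancellation expresses the sum of the nonconstant $[\theta_i]$ through the relations $R_{p,y}$.

Finally, intersections of torsion cosets and coordinate hyperplanes are finite disjoint unions of torsion cosets. The number of $m$-torsion points of $\gamma+T$ is $\delta_d\,m^{\dim T}$, where $d$ is the order of $\gamma$ modulo $T$. Inclusion--exclusion gives the statement about ranks.
\end{proof}

\section{The linear bound for gap primes (Theorem~\ref{thm:gap})}\label{sec:gap}

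Fix an odd prime $p\mid m$, and let $m'$ be the prime-to-$p$ part of $m$. Write $x'$ for the prime-to-$p$ component of $x$. Let $\cS^0\subset\cS_m$ be generated by the $R_{q,x}$ with $q\ne p$ and by the $R_{p,x}$ with $p^2\mid\ord x$. Then $\cS_m$ is generated by $\cS^0$ and the $R_{p,x}$ with $m'x=0$. Put
\[
\mathcal M=\cE_m/(\cE_{m'}+\cS^0).
\]

We use two maps. The first is
\[
\iota\colon\cE_{m'}\to\mathcal M,\qquad[x]\mapsto\sum_{j=1}^{p-1}\bigl[x+\tfrac jp\bigr].
\]
It sends $[x]$ to the class of $R_{p,x}$. It kills $\cS_{m'}$, since $\iota(R_{q,x})$ is the class of $\sum_{j\ne0}R_{q,x+j/p}$. The second is $\rho\colon\cE_m\to\cE_{m'}\otimes\Q$, defined by
\[
\rho[x]=p^{1-k}\,[p^{k-1}x']\quad\text{if }p^k\,\|\,\ord x\text{ with }k\ge1,\qquad\rho[x]=0\quad\text{if }p\nmid\ord x.
\]
Substitution in the generators gives
\begin{equation}\label{eq:rho}
\rho(\cS^0)\subset\cS_{m'}\otimes\Q,\qquad\rho(R_{p,x})=(p-1)[x]\quad\text{if }m'x=0.
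\end{equation}

\begin{lemma}\label{lem:free}
The group $\mathcal M$ is torsion-free.
\end{lemma}

\begin{proof}
We show that it has rank at least $\varphi(m)/2$ and is generated by $\varphi(m)/2$ elements.

Let $r'=\rk(\cE_{m'}/\cS_{m'})$. By \eqref{eq:rho}, the image of $\iota$ has rank at least $r'$. Its cokernel is $\cE_m/(\cE_{m'}+\cS_m)$. By Lemma~\ref{lem:char}, this has rank at least $\varphi(m)/2-r'$. So $\rk\mathcal M\ge\varphi(m)/2$.

Now filter $\mathcal M$ by the orders $N$ with $p\mid N\mid m$, listed compatibly with divisibility. Let $W_N$ be the quotient of $\Z[G_N]$ by the $q$-fibres for $q\ne p$, and also by the $p$-fibres if $p^2\mid N$. The graded piece at $N$ is a quotient of $W_N/(1+s)W_N$, where $s$ is negation.

The group $W_N$ is a tensor product over the prime powers $q^e\,\|\,N$. Each factor is free abelian of rank $\varphi(q^e)-\varphi(q^{e-1})$, except that the factor for $q^e=p$ is $\Z[G_p]$. The factor at $p$ is a free $\Z[s]/(s^2-1)$-module. Indeed, negation permutes freely the points of $G_p$, and also the fibres of $G_{p^e}$ for $e\ge2$. So $W_N$ is free over this ring, and $W_N/(1+s)W_N$ is free abelian of rank $\frac12\rk W_N$. The ranks of the $W_N$ add up to $\varphi(m)$, by telescoping at each prime.
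\end{proof}

\begin{lemma}\label{lem:sixth}
If $w\in\cE_{m'}$ satisfies $|\beta_t(w)|<\frac16$ for all $t$, then $w$ is Hodge.
\end{lemma}

\begin{proof}
Write $w=\sum_{i=1}^k[x_i]$ with $x_i\ne0$, and put $y=\sum x_i+\frac k2$. Then $\beta_t(w)\equiv ty\bmod\Z$.

Suppose $y$ has order $d>1$. If $d=2$, it is at distance $\frac12$ from $\Z$. Otherwise it has a conjugate equal to $\frac12-\frac1{2d}$, $\frac12-\frac1d$ or $\frac12-\frac2d$, according as $d$ is odd, divisible by $4$, or congruent to $2$ modulo $4$. Each is at distance at least $\frac16$ from $\Z$. So $y=0$. Then every $\beta_t(w)$ is an integer, and hence zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $p\mid m$ be a prime with $p>6\ell$. Since $2\Gamma_m=0$, we can write
\[
2f_a=g+\sum_{m'x=0}c_xR_{p,x},\qquad g\in\cS^0,\quad c_x\in\Z.
\]
Put $w=\sum c_x[x]\in\cE_{m'}$. By \eqref{eq:rho},
\[
(p-1)\,|\beta_t(w)|=2\,|\beta_t(\rho f_a)|<\ell,
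\]
because each entry of $a$ contributes less than $\frac12$ to $|\beta_t(\rho f_a)|$. As $p-1\ge6\ell$, Lemma~\ref{lem:sixth} shows that $w$ is Hodge. Hence $2w\in\cS_{m'}$.

In $\mathcal M$ we now have $4f_a=\iota(2w)=0$. By Lemma~\ref{lem:free}, $f_a\in\cE_{m'}+\cS^0$. So the class of $f_a$ comes from $\Gamma_{m'}$, and its expansion involves no $\xi_q$ with $p\mid q$. This proves the first assertion.

For the second, $\kappa(\omega,A)$ has at most $p$ entries. The integer $f(\frac13+\frac1p)+f(\frac13-\frac1p)$ is even for every generator $f$ of $\cS_{3p}$, and it is odd for $f=f_{\kappa(\omega,A)}$. So $\kappa(\omega,A)$ represents the nonzero element $\xi_{3p}$ of $\Gamma_{3p}$.
\end{proof}

\section{Integral cycle classes (Theorems~\ref{thm:main}(ii) and~\ref{thm:denom})}\label{sec:integral}

Fix a multiple $N$ of $m$, and put $\Lambda=\Z[1/N,\zeta_m]$. The order of $G$ is invertible in $\Lambda$, and $X^n_m/G=\PP^n$. So $H^n(X^n_m,\Lambda)$ is the direct sum of the span of a power of the hyperplane class and of projective modules $V(a)_\Lambda$ of rank one. Poincar\'e duality pairs $V(a)_\Lambda$ perfectly with $V(-a)_\Lambda$. In all other degrees, $H^*(X^n_m,\Lambda)$ is spanned by powers of the hyperplane class.

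Call $a$ \emph{$\Lambda$-algebraic} if $V(a)_\Lambda$ lies in the $\Lambda$-span of the cycle classes. This property is invariant under permutations and Galois conjugation. The Hodge lattice is saturated, and $\Lambda$ is faithfully flat over $\Z[1/N]$. So the Hodge conjecture holds over $\Z[1/N]$ as soon as all Hodge characters are $\Lambda$-algebraic.

For $d\mid m$, the map $X^n_m\to X^n_d$ is the quotient by a subgroup of $G$. Its pullback identifies the modules $V(a)_\Lambda$ for $a$ of level dividing $d$. We may therefore check $\Lambda$-algebraicity at any such degree $d$.

The next lemma is the join construction of Shioda and Katsura \cite{SK}, with its denominator made explicit.

\begin{lemma}[joins]\label{lem:join}
Let $a$ and $b$ be characters of $X^r_m$ and $X^s_m$, where $r,s\ge0$ have any parity. There is an isomorphism $V(a)_\Lambda\otimes V(b)_\Lambda\to V(a*b)_\Lambda$ such that it and its inverse are induced by algebraic correspondences with coefficients in $\Lambda$.
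\end{lemma}

\begin{proof}
Write the equation of $X=X^{r+s+2}_m$ as $F_1(x)+F_2(y)=0$. Let $\widetilde X$ be the blow-up along the disjoint subvarieties $X^r_m$ and $X^s_m$. It is the hypersurface $\lambda^mF_1(x)+\mu^mF_2(y)=0$ in a $\PP^1$-bundle over $\PP^{r+1}\times\PP^{s+1}$ with fibre coordinates $(\lambda:\mu)$. The summands of cohomology added by the blow-up do not contain the character $a*b$, since one group of coordinates acts trivially on each of them. So we may replace $X$ by $\widetilde X$.

The divisor $i\colon P=\{F_1=F_2=0\}\hookrightarrow\widetilde X$ is a $\PP^1$-bundle $\pi\colon P\to X^r_m\times X^s_m$. On $\widetilde X$ the divisor of $F_1$ is $P+m\{\mu=0\}$, so $P$ has degree $-m$ on the fibres of $\pi$. The equivariant map $j=i_*\pi^*$ therefore satisfies $\langle j\xi,j\eta\rangle=-m\langle\xi,\eta\rangle$. Thus $-\frac1m$ times its transpose is a left inverse. Both modules are projective of rank one, so $j$ is an isomorphism.
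\end{proof}

\begin{lemma}[closure properties]\label{lem:closure}
Consider Hodge characters of level dividing $m$.
\begin{enumerate}
\item[(i)] If two of $a$, $b$ and $a*b$ are $\Lambda$-algebraic, so is the third.
\item[(ii)] Pairs, Hodge quadruples, and Hodge sextuples that split into two triples of sum zero are $\Lambda$-algebraic.
\item[(iii)] If $b_1,\dots,b_k$ are $\Lambda$-algebraic and $f_a-\sum f_{b_i}\in\cS_m$, then $a$ is $\Lambda$-algebraic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $a$ and $b$ are $\Lambda$-algebraic, apply Lemma~\ref{lem:join} to products of cycles. If $a*b$ and $b$ are, so is $-b$. Apply the inverse in Lemma~\ref{lem:join} and contract with $V(-b)_\Lambda$. This maps algebraic classes onto $V(a)_\Lambda$.

(ii) Pairs live on $X^0_m$. For quadruples use the integral Lefschetz $(1,1)$ theorem on $X^2_m$. For two triples use it on $X^1_m\times X^1_m$, and then apply Lemma~\ref{lem:join}.

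(iii) Every nonzero $R_{p,x}$ is $f_c$ for a $\Lambda$-algebraic character $c$. For $p=2$, take the Hodge quadruple $c=(x,x+\frac12,-2x,\frac12)$. For odd $p$, take $c=\sigma_p(x)$. Here $d=\ord(px)$ exceeds $2$, as otherwise $R_{p,x}=0$. Aoki's theorem (Appendix~\ref{app}) gives a cycle in degree $pd$ whose components in $V(c)_\Lambda$ and $V(-c)_\Lambda$ pair to a unit of $\Lambda$. These components therefore generate the two modules.

Since $-R_{p,x}=R_{p,-x}$, we get $f_a=f_b$, where $b$ is a juxtaposition of the $b_i$ and of such characters $c$. Both $a$ and $b$ have an even number of entries. So they agree up to order after pairs are adjoined, where $(\frac12,\frac12)$ counts as a pair. Now apply (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take $N=m$ and go through the list in part (i). Lemma~\ref{lem:closure}(iii) covers sextuples with a pair, and the families $\tau$ and $\sigma_5$. It also covers the nine rows of levels $45$, $63$ and $105$, since each contracts to a Hodge quadruple. The rows of level $21$ contain the triple $(1,4,16)$, and those of level $39$ contain $(1,16,22)$. So Lemma~\ref{lem:closure}(ii) covers these four rows.

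For the row of level $33$ we use the cubic fourfold introduced for this purpose by Favero and Kelly \cite{FK}. Let $X=X^4_{33}$, and let $Y$ be the smooth cubic
\[
y_0^2y_1+y_1^2y_2+y_2^2y_3+y_3^2y_4+y_4^2y_0+y_5^3=0.
\]
Put
\[
y_i=x_i^{16}x_{i+1}^{-8}x_{i+2}^{4}x_{i+3}^{-2}x_{i+4}\quad(i\in\Z/5),\qquad y_5=x_5^{11}.
\]
Then $y_i^2y_{i+1}=x_i^{33}$. These formulas define an isogeny of the coordinate tori, with kernel $K\subset G$. It restricts to an \'etale $K$-cover $U\to U'$ between the parts of $X$ and $Y$ in the tori. The function $y_0/y_5$ transforms by the character $w=(16,25,4,31,1,22)/33$. So $w$ is trivial on $K$, and it is a permutation of our row.

Let $Z\subset X\times Y$ be the closure of the graph, and let $v\in V(w)_\Lambda$. The class $Z_*v$ is a $\Lambda$-combination of integral Hodge classes. By Voisin's integral Hodge theorem for cubic fourfolds, it is a $\Lambda$-combination of cycle classes. So is $Z^*Z_*v$, whose restriction to $U$ is $|K|\,v|_U$.

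Restriction to $U$ is injective on $V(w)_\Lambda$. Indeed, each stratum of $X\smallsetminus U$ is fixed pointwise by a coordinate subgroup $\mu_{33}$, on which $w$ is nontrivial. So $w$ does not occur in the homology of the boundary. Hence the $w$-component of $Z^*Z_*v$ is $|K|\,v$. As $|K|$ is a unit in $\Lambda$, the character $w$ is $\Lambda$-algebraic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:denom}]
Let $\cQ_n$ be the finite set of $q\in\cQ$ whose prime factors are all at most $6(n+2)$. By Theorem~\ref{thm:gap}, every Hodge character of $X^n_m$ is congruent modulo $\cS_m$ to a sum of classes $\xi_q$ with $q\in\cQ_n$ and $q\mid m$.

In case (i) there is no such $q$, and Lemma~\ref{lem:closure}(iii) applies with $N=m$.

For (ii), represent each $\xi_q$ with $q\in\cQ_n$ by a Hodge character $b_q$ of level dividing $q$. If necessary, adjoin the entry $\frac12$ to make the number of entries even. By \cite{OAI}, the line $V(b_q)$ is spanned by cycle classes with complex coefficients. Since $\cQ_n$ is finite, there is a single $N_n$, divisible by all these $q$, such that each $b_q$ is $\Z[1/N_n,\zeta_q]$-algebraic. Now apply Lemma~\ref{lem:closure}(iii) with $N=N_nm$.
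\end{proof}

\section{The census, open cases, and provenance}\label{sec:scope}

\emph{Comparison with the census.} For odd $m$, Theorem~\ref{thm:main} gives the number of Galois orbits without a pair. It is
\[
\#\{d\mid m:3\mid d,\ d\nmid9\}+\#\{d\mid m:5\mid d,\ d>5\}+2\delta_{21}+\delta_{33}+2\delta_{39}+4\delta_{45}+3\delta_{63}+2\delta_{105}.
\]
For $m=45,63,105,135,195$ this equals $8,7,10,11,8$, in agreement with the table in \cite{J}. The thirteen residual orbits of that paper are six rows of our table, counted once in each odd degree up to $199$ in which they appear. No further orbit of this kind exists in any odd degree.

\emph{What is not proved.} We obtain no integral statement at the primes dividing $m$, and no bound for $N_n$. Theorem~\ref{thm:finite} applies to fourfolds of even degree, but its proof does not produce the list of cosets.

\emph{Provenance.} The use of character sums goes back to Koblitz--Rohrlich \cite{KR} and Aoki \cite{Aoki83}. The slicing in \S\ref{sec:fibres} is modelled on the theory of vanishing sums of roots of unity \cite{CJ}. The characters $\kappa(\omega,A)$ are forms of the known gap generators of level $3p$. The equidistribution in \S\ref{sec:finite} is the torsion case of Bilu's theorem \cite{Bilu}, and the generator count in Lemma~\ref{lem:free} follows Kubert \cite{Kubert}. Lemma~\ref{lem:closure} keeps track of denominators in operations due to Shioda, Ran and Aoki \cite{Shioda79,Aoki87}. The presentations by two triples at level $39$, and by a standard sextuple and a quadruple at levels $45$ and $105$, appear in \cite{J}.

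\appendix
\section{The cited statements}\label{app}

\begin{itemize}
\item[--] \emph{Standard cycles} \cite[Thm.~2-1]{Aoki87}. Let $p$ be an odd prime, let $m=pd$ with $d>2$, and let $\gcd(k,d)=1$. Put $c=\sigma_p(k/m)$. There is a subvariety $Y\subset X^{p-1}_m$ of dimension $(p-1)/2$ with
\[
\omega_c(Y)\cdot\overline{\omega_c(Y)}=(-1)^{(p-1)/2}\,p^{p-2}m^p.
\]
Here $\omega_c(Y)$ is the $V(c)$-component of its class, normalized by a factor composed of primes dividing $m$.

\item[--] \emph{The gap group} \cite{Yamamoto,Kubert,Aoki83}; see also \cite[\S2]{Aoki00} and \cite[\S4]{MMRV}. Let $r\ge1$ be the number of elements of $\{4\}\cup\{\text{odd primes}\}$ that divide $m$. Then $\Gamma_m\cong\F_2^{\,2^{r-1}-1}$, and $\Gamma_m=0$ if there is no such element. The group is generated by classes $\xi_q\in\cB_q$, independent of $m$, with $q\in\cQ$ and $q\mid m$. By the dimension count these classes form a basis. The statement is often made for tuples with an even number of entries, modulo pairs and standard tuples. The map $a\mapsto f_a$ identifies that quotient with $\Gamma_m$.

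\item[--] \emph{Cubic fourfolds} \cite[Thm.~18]{Voisin}. Every integral Hodge class of degree four on a smooth complex cubic fourfold is the class of an integral algebraic cycle.

\item[--] \emph{CM abelian varieties} \cite{OAI}; see also \cite[Thm.~2.1]{Milne}. Every rational Hodge class on a complex abelian variety with complex multiplication is algebraic. Fermat curves have CM Jacobians, so the inductive structure of \cite{SK} then gives the rational Hodge conjecture for every Fermat variety.
\end{itemize}

\end{document}
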